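\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\hn}{\mathcal{H}^{d-1}}
\newcommand{\Mnn}{\mathbb{M}^{d\times d}_{sym}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Interpenetration in phase-field fracture]{Loss of the non-interpenetration constraint\\ in three-dimensional phase-field fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

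\begin{document}

\begin{abstract}
We show that, in dimension three and higher, the phase-field model of brittle fracture with unilateral contact does not prevent interpenetration. With no a priori bound on the displacement, and with part of the boundary left free, it $\Gamma$-converges in $GSBD$ to the unconstrained Griffith energy. This happens exactly when the residual stiffness is negligible with respect to an explicit threshold, equal to $\e/|\log\e|^4$ in dimension three. Without residual stiffness, the same limit is found for every isotropic splitting of the energy that lets cracks slide.
\end{abstract}

\maketitle

\section{Introduction}

The space $GSBD$ of Dal~Maso \cite{DM} allows one to study the Griffith energy of brittle fracture \cite{FM},
\[
\G(u)=\int_\Omega W(e(u))\,dx+\hn(J_u),
\]
without assuming a bound on the displacement $u\colon\Omega\subset\R^d\to\R^d$. The energy provides no such bound. Accordingly, the space is described by one-dimensional slices, for which finitely many directions suffice \cite{CC25}, and compactness is available only in terms of convergence in measure \cite{CC21}. In this framework it was proved in \cite{CC19}, after \cite{Cha,Iur}, that $\G$ is the $\Gamma$-limit of the phase-field energies of \cite{AT,BFM}.

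The functional $\G$ does not distinguish tension from compression, and it lets the two sides of a crack pass through each other. This should be excluded by the contact condition
\begin{equation}\label{contact}
[u]\cdot\nu_u\ge0\qquad\hn\text{-a.e.\ on }J_u .
\end{equation}
The usual way to enforce \eqref{contact} in a phase-field model is to split $W=W^++W^-$ and to let the phase field $v$ degrade only $W^+$:
\begin{equation}\label{Feps}
\F_\e(u,v)=\int_\Omega\Big((v^2+\eta_\e)W^+(e(u))+W^-(e(u))+\frac{(1-v)^2}{4\e}+\e|\nabla v|^2\Big)dx .
\end{equation}
Here $\eta_\e\ge0$ is a small residual stiffness. In the model of Amor, Marigo and Maurini \cite{AMM}, $W^-(e(u))$ is a multiple of the square of the negative part of $\dv u$. Other splittings were proposed in \cite{LRC,FRC,MWH,DLM}.

Chambolle, Conti and Francfort \cite{CCF} proved that the model of \cite{AMM} $\Gamma$-converges to $\G$ under the constraint \eqref{contact}, provided that $d=2$ and that the displacements obey an a priori $L^\infty$ bound (see \cite{CSS} for a discrete version). Their theorem is the mathematical justification given for the model, see e.g.\ \cite{ABPU}. It leaves open the behaviour of \eqref{Feps} itself, in three dimensions and with no bound added.

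We show that the expected answer is false. For $d\ge3$, if part of the boundary is free of Dirichlet conditions, the model of \cite{AMM} $\Gamma$-converges to the \emph{unconstrained} energy $\G$ if and only if
\[
\eta_\e=o\big(\e\,|\log\e|^{-2(d-1)/(d-2)}\big)
\]
(Theorem~\ref{thm:main}). This range includes $\eta_\e=0$ and all powers $\eta_\e=\e^\gamma$ with $\gamma>1$. In it, the splitting has no effect on the limit. For the remaining $\eta_\e=o(\e)$ the constraint is not recovered either, since an interpenetrating crack costs at most twice its area (Proposition~\ref{prop:two}). We do not identify the exact limit in this narrow window.

The mechanism is the following. Fully damaged material resists compression but not shear, so the volume in excess on a closing crack can be carried away by thin rods sliding along their axes. We collect it at points whose spacing is comparable to $\e$, and lead it to the free boundary through a dyadic tree of rods of aspect ratio $\lambda\ll1$. Each of the roughly $|\log\e|$ generations of the tree adds a crack area of order $\lambda^{d-2}$ and a residual elastic energy of order $\lambda^{-d}\eta_\e/\e$. Both totals can be made to vanish exactly below the threshold.

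To see that nothing does better, we use slices in $d$ directions to separate the bounded part of a recovery sequence from a remainder, which has to drain the crack. We then measure the flux of this remainder through cubic grids, averaging over their translations as in \cite{Cha,CC25}, and sum over all scales (Appendix~\ref{sec:log}). This step relies on Friedrich's $BV$ estimate for truncations of $GSBD^2$ functions \cite{Fri}.

The phenomenon is not tied to one model. When $\eta_\e=0$, a different construction shows that the limit is $\G$ for every isotropic splitting that allows some jump with a tangential component (Theorem~\ref{thm:cones} and Corollary~\ref{cor:iso}). This includes the Drucker--Prager type splittings \cite{DLM} which allow such jumps. The spectral and no-tension splittings \cite{MWH,FRC}, which forbid sliding, escape this conclusion. We also show that the loss of the constraint is seen by minimizers in a compression test (Corollary~\ref{cor:test}). These statements concern global minimization, and do not say which states a descent algorithm finds.

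The closest earlier observation known to us is due to Almi, Davoli and Friedrich \cite{ADF}. They showed in the plane that \eqref{contact} can be lost in the linearization of injective deformations, at the price of doubling the crack. Our tree is the dyadic pattern of branched transport \cite{Xia,BCM}, used at the exponent which is critical for irrigating a hypersurface. The use of convolution to pass from a constrained sharp crack to a phase field comes from \cite{CCF}.

\section{Main results}

Throughout, $d\ge3$ and $\Omega\subset\R^d$ is a bounded connected Lipschitz open set. As in \cite{CC19}, $\partial\Omega$ is the disjoint union of two relatively open sets $\partial_D\Omega$, $\partial_N\Omega$ and of their common relative boundary, which is $\hn$-negligible. Moreover $x_0+(1-t)(\partial_D\Omega-x_0)\subset\Omega$ for some $x_0$ and all small $t>0$. We allow $\partial_D\Omega=\emptyset$, but we assume $\partial_N\Omega\neq\emptyset$. Consequently,
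\begin{equation}\label{exit}
\text{every connected component of }O:=\R^d\setminus\ol{\partial_D\Omega}\text{ contains a point outside }\ol\Omega .
\end{equation}
We write $X_r$ for the open $r$-neighbourhood of a set $X$, and $\rho_\delta$ for a standard mollifier with support in the open ball $B_\delta$. We refer to \cite{AFP,DM} for the spaces $SBV^2$ and $GSBD^2$. For functions in these spaces $e(u)$ is the approximate symmetric gradient.

Let $W$ be a positive definite quadratic form on $\Mnn$, and let $W=W^++W^-$ with $W^\pm$ continuous and nonnegative. We assume that
\begin{equation}\label{cone}
C^{-1}\dist^2(\xi,K)\le W^-(\xi)\le C\dist^2(\xi,K)
\end{equation}
for a closed convex cone $K\subset\Mnn$. The constraint that such a splitting is meant to enforce is $[u]\odot\nu_u\in K$. The model of \cite{AMM} and the shear model of \cite{LRC} correspond respectively to
\[
K_+:=\{\xi:\tr\xi\ge0\},\qquad K_0:=\{\xi:\tr\xi=0\}.
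\]

Fix a Lipschitz map $u_0\colon\R^d\to\R^d$, a sequence $\e\to0$, and $\eta_\e\in[0,1]$. The energy \eqref{Feps} is defined for $u\in H^1(\Omega;\R^d)$ and $v\in H^1(\Omega;[0,1])$ with $u=u_0$ and $v=1$ on $\partial_D\Omega$. We extend displacements by $u_0$, and phase fields by $1$, to $\Omega':=B\setminus\ol{\partial_N\Omega}$, where $B$ is a ball containing $\ol\Omega$. In this way $J_u$ includes the part of $\partial_D\Omega$ where the boundary condition fails. We set
\[
\G(u):=\int_\Omega W(e(u))\,dx+\hn(J_u)\quad\text{if }u\in GSBD^2(\Omega),\qquad \G(u):=+\infty\quad\text{otherwise}.
\]
We denote by $\F'(u)$ and $\F''(u)$ the infima of $\liminf\F_\e(u_\e,v_\e)$ and of $\limsup\F_\e(u_\e,v_\e)$ among all sequences with $u_\e\to u$ in measure in $\Omega$. Both are lower semicontinuous for this convergence, and $\F_\e$ $\Gamma$-converges to $\G$ when $\F'=\F''=\G$.

\begin{theorem}\label{thm:main}
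Let $K=K_+$ or $K=K_0$. Then $\F_\e$ $\Gamma$-converges to the unconstrained Griffith energy $\G$ if and only if
\begin{equation}\label{threshold}
\lim_{\e\to0}\ \frac{\eta_\e}{\e}\,|\log\e|^{\frac{2(d-1)}{d-2}}=0 .
\end{equation}
\end{theorem}

Above the threshold, interpenetration still has a finite cost.

\begin{prop}\label{prop:two}
Let $K=K_+$ or $K=K_0$, and let $\eta_\e=o(\e)$. Then for every $u\in GSBD^2(\Omega)$
\[
\G(u)\le\F'(u)\le\F''(u)\le\int_\Omega W(e(u))\,dx+2\,\hn(J_u).
\]
\end{prop}

In the absence of residual stiffness we can treat many more splittings.

\begin{theorem}\label{thm:cones}
Let $\eta_\e=0$. Assume that one of the cones $K$, $-K$ contains in its interior all the matrices $a\otimes a$, $a\ne0$. Then $\F_\e$ $\Gamma$-converges to $\G$.
\end{theorem}

We call $K$ \emph{isotropic} if it is invariant under conjugation by rotations. The two theorems have the following consequences.

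\begin{corollary}\label{cor:iso}
Let $\eta_\e=0$. If $K$ is isotropic and contains $a\odot b$ for some linearly independent $a,b\in\R^d$, then $\F_\e$ $\Gamma$-converges to $\G$.
\end{corollary}

\begin{corollary}\label{cor:test}
Let $\Omega=S\times(0,1)$ with $S\subset\R^{d-1}$ convex, $\partial_D\Omega=S\times\{0,1\}$, and $u_0(x)=-b\,x_de_d$. Suppose that $b>0$ and $c_Wb^2>1$, where $c_W:=\min\{W(\xi):\xi_{dd}=1\}$. If $K=K_+$ and \eqref{threshold} holds, then $\inf\F_\e\to\hn(S)$, and some sequence of almost minimizers converges in measure to $-b\,e_d\chi_{\{x_d>1/2\}}$. Every limit in measure $u$ of almost minimizers satisfies
\[
\hn(J_u)=\hn(S),\qquad [u]\cdot\nu_u=-b\quad\hn\text{-a.e.\ on }J_u .
\]
\end{corollary}

\begin{remark}
We comment on the hypotheses. Let $(u_\e,v_\e)$ have bounded energy, with $u_\e\to u$ in measure. Then $v_\e e(u_\e)\rightharpoonup e(u)$ by Lemma~\ref{lem:lb}, and $\dist((1-v_\e)e(u_\e),K)\to0$ in $L^1$ by \eqref{cone}.

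(a) If $u_\e\to u$ in $L^1_{\rm loc}$, it follows that the distribution $Eu-e(u)\,dx$ takes values in $K$. For $u\in SBD(\Omega)$ this is the intended constraint. It is therefore an added bound on $u_\e$, and not the energy alone, that carries the constraint to the limit.

(b) If the whole boundary were clamped, we would get $\int_\Omega(e(u_0)-e(u))\,dx\in K$. This is why we assume $\partial_N\Omega\ne\emptyset$.

(c) Theorem~\ref{thm:cones} fails for the cone of positive semidefinite matrices, which has the matrices $a\otimes a$ on its boundary. Indeed, with $h:=\dist(e(u),K)$, a smooth $u$ satisfies $(u(y)-u(x))\cdot(y-x)\ge-|y-x|\int_{[x,y]}h$. For $y$ in the ball of radius $r/2$ centred at $x+r\,u(x)/|u(x)|$ this gives $|u(x)|\le3|u(y)|+3\int_{[x,y]}h$. Averaging over the points $y$ where $|u|$ is below a fixed large level bounds $|u|$ by a constant plus a Riesz potential of $h$. Hence $(u_\e)$ is bounded in $L^2_{\rm loc}$, and (a) applies.
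\end{remark}

We turn to the proofs. Since $(v^2+\eta_\e)W^++W^-\ge v^2W$, the inequality $\G\le\F'$ always holds, by Lemma~\ref{lem:lb} in Appendix~\ref{sec:tools}.

For the upper bounds, Lemma~\ref{lem:dens} and the lower semicontinuity of $\F''$ reduce us to $u=u_0+z$ with $z$ \emph{regular}. By this we mean that $z\colon\R^d\to\R^d$ has compact support in $O$, and that for some finite family of hyperplanes $z$ is Lipschitz on each component of their complement and vanishes near their pairwise intersections. With $\Gamma:=\ol{J_z}$ we then have
\begin{equation}\label{divz}
\dv z=\tr e(z)\,dx+g\,\hn\mres\Gamma,
\end{equation}
where $g:=[z]\cdot\nu_z$, extended by zero, is Lipschitz on each hyperplane. The surface term to be recovered is $\hn(\Gamma)$. The cost of setting $v=0$ on a set $D$ is denoted by $\capa_\e(D)$, see Appendix~\ref{sec:tools}.

A \emph{square} is a closed $(d-1)$-dimensional cube $\sigma\subset\R^d$, and $m_\sigma$ is the uniform probability measure on it. If the vector $a$ is not parallel to $\sigma$, the \emph{rod} from $\sigma$ to $\sigma+a$ is the field $P:=a\,\chi_A/|A|$, where $A$ is the prism $\sigma+(0,1)a$. It satisfies $e(P)=0$ and
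\begin{equation}\label{rod}
\dv P=m_\sigma-m_{\sigma+a}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Steps 1--3 we assume \eqref{threshold} and prove that, for $z$ regular,
\begin{equation}\label{goal}
\F''(u_0+z)\le\int_\Omega W(e(u_0+z))\,dx+\hn(\Gamma).
\end{equation}
Let $L:=|\log\e|$ and $\lambda:=\beta_\e L^{-1/(d-2)}$. By \eqref{threshold} we can let $\beta_\e>0$ tend to zero so slowly that
\begin{equation}\label{lambda}
\lambda^{d-2}L\to0,\qquad \frac{\eta_\e}{\e}\,\lambda^{-d}L\to0 .
\end{equation}
Fix $\tau\in(0,1/2)$ and $R\ge1$, and set $\delta:=\tau\e$.

\smallskip
\emph{Step 1: the tree.} For each hyperplane $\Pi$ of $z$ we use coordinates in which $\Pi=\{x_d=0\}$. We select the dyadic squares of $\Pi$ of side $\ell_0$ that meet $\Gamma$, and call $\Gamma'$ their union over all $\Pi$. We fix $\ell_0$, independently of $\e$ and $R$, so small that
\begin{equation}\label{Gammaprime}
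\hn(\Gamma')\le\hn(\Gamma)+\tau,\qquad \ol{(\Gamma')_{2\ell_0}}\subset O .
\end{equation}
Let $\ell_1\in[R\e,2R\e)$ be a power of $2$. Consider all dyadic subsquares $q$ of the selected squares with side $\ell\in[\ell_1,\ell_0]$. Put $g_q:=\int_qg\,d\hn$, so that $|g_q|\le C\ell^{d-1}$. Let $\sigma_q^0\subset q$ be the concentric square of side $\lambda\ell$, and let $\sigma_q:=\sigma_q^0+\ell e_d$. We define the following fields.
\begin{itemize}
\item If $\ell=\ell_1$, then $P_q^0$ is the rod from $\sigma_q^0$ to $\sigma_q$.
\item If $\ell<\ell_0$ and $\hat q$ is the parent of $q$, then $\sigma_{\hat q}$ is the union of $2^{d-1}$ translates of $\sigma_q$. We let $P_q$ be the average of the rods from $\sigma_q$ to these translates. Thus $\dv P_q=m_{\sigma_q}-m_{\sigma_{\hat q}}$, and $P_q$ is supported in $\hat q\times[\ell,2\ell]$.
\item If $\ell=\ell_0$, we use \eqref{exit} to fix a polygonal path in $O$ from the centre of $\sigma_q$ to a point outside $\ol\Omega$, with no side parallel to $\Pi$. We let $P_q$ be the sum of the rods that translate $\sigma_q$ along this path. For small $\e$ these rods lie in a fixed compact subset of $O$, and the last square stays away from $\ol\Omega$.
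\end{itemize}
Let $Z$ be the sum of all the fields $g_qP_q^0$ and $g_qP_q$, over all $\Pi$. Since $g_{\hat q}$ is the sum of the $g_q$ over the children of $\hat q$, \eqref{rod} gives
\begin{equation}\label{divZ}
\dv Z=\sum_{q\text{ of side }\ell_1}g_q\,m_{\sigma_q^0}\qquad\text{in a fixed neighbourhood of }\ol\Omega .
\end{equation}
From now on $C$ may depend on $z$, $\ell_0$ and the paths, but not on $\e$ or $R$. There are at most $CL$ generations. The generation $\ell$ has at most $C\ell^{1-d}$ prisms, of width $\lambda\ell$ and length at most $C\ell$. On each of them the corresponding term of $Z$ is a constant of size at most $C\lambda^{1-d}$. The prisms have bounded overlap because, for each $\Pi$ and apart from the paths, different generations lie at different heights. Therefore
\begin{equation}\label{boundsZ}
\|Z\|_\infty\le C\lambda^{1-d},\qquad |DZ|(\R^d)\le C\lambda^{-1}L,\qquad |\{Z\ne0\}|\le C\lambda^{d-1}.
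\end{equation}

\smallskip
\emph{Step 2: the flow inside the crack.} For $q$ of side $\ell_1$ define a vector measure $Y_q$, supported in $q$, by
\[
\langle Y_q,\Psi\rangle:=\int_q\int_{\sigma_q^0}\int_0^1g(x)\,\Psi(x+t(y-x))\cdot(y-x)\,dt\,dm_{\sigma_q^0}(y)\,d\hn(x).
\]
Its mass is at most $C\ell_1^d$, and $\dv Y_q=g\,\hn\mres q-g_q\,m_{\sigma_q^0}$. Let $Y:=\sum_qY_q$ and
\[
z_\e:=(z-Y-Z)*\rho_\delta .
\]
Let $D_\e$ be the $\delta$-neighbourhood of the union of $\Gamma'$ and of the boundaries of all the prisms. The matrix $e(z_\e)-e(z)*\rho_\delta$ vanishes outside $D_\e$. By \eqref{divz} and \eqref{divZ} its trace vanishes in $\Omega$, so that it belongs to $K$ there.

\smallskip
\emph{Step 3: the energy.} The $2\e$-neighbourhood of the boundary of a prism of generation $\ell$ has volume at most $C\e\ell(\lambda\ell+\e)^{d-2}$. By \eqref{cap1}, \eqref{cap2} and subadditivity,
\begin{align*}
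\capa_\e(D_\e)&\le(1+\tau)\hn(\Gamma')+o(1)+C\sum_{\ell_1\le\ell\le\ell_0}\Big(\lambda+\frac\e\ell\Big)^{d-2}\\
&\le(1+\tau)\hn(\Gamma')+o(1)+C\lambda^{d-2}L+CR^{2-d}.
\end{align*}
In particular $|D_\e|\to0$. Since $z_\e=z*\rho_\delta$ outside $D_\e\cup\{Z\neq0\}$, we get $z_\e\to z$ in measure.

Any $f\in BV\cap L^\infty$ satisfies
\begin{equation}\label{interp}
\|\nabla(f*\rho_\delta)\|_2^2\le\|\nabla(f*\rho_\delta)\|_\infty\|\nabla(f*\rho_\delta)\|_1\le C\delta^{-1}\|f\|_\infty|Df|(\R^d).
\end{equation}
We apply this to $z$ and to $Z$. The gradient of $Y*\rho_\delta$ is bounded by $C\ell_1^d\delta^{-d-1}$ and vanishes outside $(\Gamma')_\delta$. Hence, by \eqref{boundsZ} and \eqref{lambda},
\[
\eta_\e\int|\nabla z_\e|^2dx\le C_{\tau,R}\,\frac{\eta_\e}{\e}\big(1+\lambda^{-d}L\big)\to0 .
\]
Lemma~\ref{lem:rec} now bounds $\F''(u_0+z)$ by $\int_\Omega W(e(u_0+z))\,dx+(1+\tau)(\hn(\Gamma)+\tau)+CR^{2-d}$. Letting $R\to\infty$ and then $\tau\to0$ we obtain \eqref{goal}.

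\smallskip
\emph{Step 4: necessity of \eqref{threshold}.} Assume that $\F''=\G$. Take a cube $Q\subset\subset\Omega$ with sides parallel to the axes, and place the origin at its centre. Let $u=-e_d\chi_{\{x_d>0\}}$ in a slightly larger cube and $u=u_0$ elsewhere. Let $u_\e\to u$ in measure with $\F_\e(u_\e,v_\e)\to\G(u)$.

By Lemma~\ref{lem:lb}, applied outside $\ol Q$, the upper limit of the energy contained in $Q$ is at most $\hn(J_u\cap Q)$. By the same lemma in $Q$, the last two terms of \eqref{Feps} already account for this amount. The elastic energy in $Q$ therefore tends to zero. As $K\subset K_+$, \eqref{cone} yields
\begin{equation}\label{vanish}
\int_Q\Big((v_\e^2+\eta_\e)|e(u_\e)|^2+|(\dv u_\e)^-|^2\Big)dx\to0 .
\end{equation}
After a dilation, which multiplies $\e$ by a fixed constant, we can apply Proposition~\ref{prop:log} in Appendix~\ref{sec:log}. Since $|\{v_\e<1/2\}|\le C\e$, we find
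\[
c\,|\log\e|^{\frac{d-1}{d-2}}\le\int_Q|e(u_\e)|\,dx\le o(1)+C\sqrt\e\,\|e(u_\e)\|_{L^2(Q)} .
\]
Thus the quantity in \eqref{threshold} is at most $C\eta_\e\|e(u_\e)\|^2_{L^2(Q)}$ for small $\e$, and it tends to zero by \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We first show how to drain a square $\sigma$ of side $r$ with $\ol{\sigma_{2r}}\subset O$. We claim that there is a finite linear combination $P_\sigma$ of rods, compactly supported in $O$, with $\dv P_\sigma=m_\sigma$ near $\ol\Omega$, whose prisms have total perimeter at most $C_dr^{d-1}$ and total volume at most $C_dr^d$.

Cut $\sigma$ into $2^{d-1}$ equal squares. Take the average of the rods from these to a single square of side $r/2$, centred at height $r/2$ above the centre of $\sigma$. Repeat this $n$ times. The perimeters and volumes form geometric series, and the centres converge to a point of $O$ as $n\to\infty$. By \eqref{exit} we can then translate the last square out of $\ol\Omega$ along a polygonal path whose length and number of sides are bounded independently of $n$. This adds a perimeter of order $(2^{-n}r)^{d-2}$ and a volume of order $(2^{-n}r)^{d-1}$. Since $d\ge3$, the claim follows for large $n$.

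Now let $z$ be regular, let $1/t$ be a positive integer, and let $h>0$ be small. In each hyperplane of $z$ consider the squares $q$ of a grid of side $h$ that meet $\Gamma$. In coordinates such that $q=[0,h]^{d-1}\times\{0\}$, and with $\bar g$ the mean of $g$ on $q$, set
\[
X_q:=(g(x')-\bar g)\Big(1-\frac{x_d}{th}\Big)e_d\,\chi_{\{x'\in q,\ 0<x_d<th\}},\qquad
U_q:=\bar g\Big(\frac{e_1}{t}+e_d\Big)\chi_{\{x'\in q,\ 0<x_d<tx_1\}} .
\]
The constant field $U_q$ is tangent to all the faces of its wedge, except $q$ and the face $f_q$ lying in $\{x_1=h\}$. Hence
\[
\dv(X_q+U_q)=\tr e(X_q)\,dx+g\,\hn\mres q-\frac{\bar g}{t}\,\hn\mres f_q .
\]
The face $f_q$ is the union of $t^{2-d}$ squares $\sigma$ of side $th$. Adding the fields $\bar g\,t^{-1}(th)^{d-1}P_\sigma$ to $X_q+U_q$ cancels the last term near $\ol\Omega$. Call the result $V_q$, and put $\tilde z:=z-\sum_qV_q$.

By \eqref{divz}, $\dv\tilde z=\tr e(\tilde z)\,dx$ near $\ol\Omega$. The jump set of $\tilde z$ lies in a compact polyhedral set $\Sigma\subset O$. Each $q$ contributes to $\Sigma$ itself, the slanted face of its wedge, and other faces of total area at most $Cth^{d-1}$. So $\limsup_{h\to0}\hn(\Sigma)\le(2+Ct)\hn(\Gamma)$. Since $g$ is Lipschitz, $|e(X_q)|\le C/t$, and thus $\|e(\tilde z)-e(z)\|_2^2\le Ch/t$. Moreover $|\{\tilde z\ne z\}|\le Ch$.

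The function $\tilde z$ is bounded and does not depend on $\e$. By \eqref{interp} and $\eta_\e=o(\e)$, Lemma~\ref{lem:rec} applies to $\tilde z*\rho_{\tau\e}$ and $D_\e=\Sigma_{\tau\e}$. Using \eqref{cap1} and letting $\tau\to0$ we get
\[
\F''(u_0+\tilde z)\le\int_\Omega W(e(u_0+\tilde z))\,dx+\hn(\Sigma).
\]
We conclude by letting $h\to0$ and then $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
We treat the case of $K$; for $-K$ it suffices to change the sign of $T$ below. Let $z$ be regular, and take $\tau$, $\delta=\tau\e$ and $\Gamma'$ as in \eqref{Gammaprime}. Join each square of $\Gamma'$ to a point outside $\ol\Omega$ by a polygonal path in $O$. Let $\Gamma''$ be the union of $\Gamma'$ and of these paths, and let $D_\e:=(\Gamma'')_{2\delta}$. By \eqref{cap2} the paths contribute at most $C\e^{d-2}$ to $\capa_\e(D_\e)$. Hence
\[
\limsup_{\e\to0}\capa_\e(D_\e)\le(1+2\tau)\hn(\Gamma').
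\]

Choose a smooth open set $U$ with $\ol{(\Gamma'')_\delta}\subset U\subset\subset D_\e$, all of whose components meet $\Gamma''$. Each component then contains points outside $\ol\Omega$. Take a smooth function $\phi$, positive in $U$ and negative outside $\ol U$, with no critical points on $\partial U$ and finitely many in $U$. As in \cite[Lemma~1.1]{FI}, we compose $\phi$ with a diffeomorphism, compactly supported in $U$, that moves these critical points out of $\ol\Omega$. We may thus assume that $\nabla\phi\ne0$ on $\ol U\cap\ol\Omega$.

For $m\ge3$ the function $\psi:=(\phi^+)^m$ is of class $C^2$, and in $U$
\[
D^2\psi=m(m-1)\phi^{m-2}\Big(\nabla\phi\otimes\nabla\phi+\frac{\phi}{m-1}D^2\phi\Big).
\]
If $m$ is large, this matrix lies in the interior of $K$ at every point of $U\cap\ol\Omega$. The field $e(z*\rho_\delta)-e(z)*\rho_\delta$ is bounded and compactly supported in $U$. Therefore, if $T=T_\e$ is large enough,
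\[
z_\e:=z*\rho_\delta+T\nabla\psi
\]
satisfies $e(z_\e)-e(z)*\rho_\delta\in K$ in $\Omega$. Outside $D_\e$ this difference vanishes and $z_\e=z*\rho_\delta$. Since $\eta_\e=0$, Lemma~\ref{lem:rec} applies, and \eqref{goal} follows as $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
Let $\mathcal C\subset K$ be the convex hull of the conjugates of $a\odot b$. By the classical theory of majorization, $\mathcal C$ consists of the symmetric matrices of trace $a\cdot b$ for which, for $k=1,\dots,d-1$, the sum of the $k$ largest eigenvalues does not exceed the corresponding sum for $a\odot b$. The latter sums all equal $(a\cdot b+|a||b|)/2$, which is larger than $a\cdot b$ and than $0$. It follows that $(a\cdot b)\,n\otimes n$ is interior to $\mathcal C$, relative to $\{\tr\xi=a\cdot b\}$, for every unit vector $n$.

If $a\cdot b\ne0$, Theorem~\ref{thm:cones} applies. If $a\cdot b=0$, then $K\supset K_0$, and this is the only property of $K$ used in Steps 1--3 of the proof of Theorem~\ref{thm:main}.
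\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
For $u\in GSBD^2(\Omega)$ and $y\in S$ let $f_y(t):=u_d(y,t)$, extended by the boundary datum. By slicing,
\[
\G(u)\ge\int_S\Big(c_W\int_0^1|f_y'|^2dt+\#J_{f_y}\Big)dy .
\]
A line without jumps contributes at least $c_Wb^2>1$, so $\G(u)\ge\hn(S)$. Equality holds for $-b\,e_d\chi_{\{x_d>1/2\}}$. In case of equality almost every $f_y$ is piecewise constant with a single jump, equal to $-b$. Moreover $\nu_u=\pm e_d$ and $[u_d]\neq0$ almost everywhere on $J_u$. This gives the stated properties for all minimizers of $\G$.

In the same way $\inf\F_\e$ is at least $\hn(S)$ times the infimum of the one-dimensional Ambrosio--Tortorelli energy with these boundary values, which tends to $\min\{1,c_Wb^2\}=1$. The remaining assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Lower bound, density and recovery sequences}\label{sec:tools}

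For an open set $A$ we write
\[
M_\e(v;A):=\int_A\Big(\frac{(1-v)^2}{4\e}+\e|\nabla v|^2\Big)dx .
\]
The next statement is the known lower bound for the model without splitting, see \cite{Cha,Iur} and \cite[Section~5]{CC19}. The assertions on $e(u)$ come from the closure theorem in $GSBD^2$ \cite{DM,CC21}, applied to $u_\e\chi_{\{v_\e>s_\e\}}$ with $s_\e$ chosen by the coarea formula. The one on $J_u$ comes by slicing from the one-dimensional estimate of \cite{AT}.

\begin{lemma}\label{lem:lb}
Let $A$ be bounded and open, $u_\e\in H^1(A;\R^d)$ and $v_\e\in H^1(A;[0,1])$. Assume that $u_\e\to u$ in measure and that $\int_Av_\e^2|e(u_\e)|^2dx+M_\e(v_\e;A)$ is bounded. Then $u\in GSBD^2(A)$, $v_\e e(u_\e)\rightharpoonup e(u)$ in $L^2(A)$, and
\[
\int_AW(e(u))\,dx\le\liminf_{\e\to0}\int_Av_\e^2W(e(u_\e))\,dx,\qquad \hn(J_u\cap A)\le\liminf_{\e\to0}M_\e(v_\e;A).
\]
\end{lemma}

Since no constraint has to be preserved, the usual density theorems are enough for our purposes.

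\begin{lemma}\label{lem:dens}
For every $u\in GSBD^2(\Omega)$ there are regular $z_k$ such that $u_0+z_k\to u$ in measure in $\Omega$, $e(u_0+z_k)\to e(u)$ in $L^2(\Omega)$, and $\limsup_k\hn(\ol{J_{z_k}})\le\hn(J_u)$.
\end{lemma}

\begin{proof}
By \cite[Theorems~1.1 and~5.5]{CC19}, $u$ is the limit in measure of functions $u_k\in SBV^2\cap L^\infty$, equal to $u_0$ near $\partial_D\Omega$, with $e(u_k)\to e(u)$ in $L^2$ and $\hn(J_{u_k})\to\hn(J_u)$. We cover the relative boundary of $\partial_D\Omega$ by finitely many balls of small total perimeter, and replace $u_k$ by $u_0$ there. We may thus assume that $z:=u-u_0$ belongs to $SBV^2\cap L^\infty$ and vanishes near $\ol{\partial_D\Omega}$. By local reflections we extend $z|_\Omega$ to the ball $B$, in the same class and with $\hn(J_z\cap\partial\Omega)=0$.

By \cite[Theorem~3.1]{CT} there are uniformly bounded $z_h$ with $z_h\to z$ in $L^1(B)$ and $\nabla z_h\to\nabla z$ in $L^2(B)$, having the following properties. Up to a null set, $J_{z_h}$ is the intersection of $B$ with a finite union of closed simplices, outside of which $z_h$ is $W^{1,\infty}$. Moreover $\limsup_h\hn(J_{z_h}\cap\ol A)\le\hn(J_z\cap\ol A)$ for all open $A\subset\subset B$.

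Take for $A$ a small neighbourhood of $\ol\Omega$. Multiply $z_h$ by a function in $C_c^\infty(A\cap O)$ equal to $1$ on $\Omega\cap\{z\ne0\}$. Finally, the pairwise intersections of the hyperplanes containing the simplices have zero $H^1$ capacity. We can therefore multiply by Lipschitz cut-off functions which vanish near these intersections and tend to $1$ in $H^1(B)$. A diagonal argument concludes the proof.
\end{proof}

For a bounded open set $D$ we define
\[
\capa_\e(D):=\inf\big\{M_\e(1-\varphi;\R^d):\ \varphi\in H^1(\R^d;[0,1]),\ \varphi=1\text{ a.e.\ on }D\big\}.
\]
This quantity is monotone and subadditive, as one sees by taking maxima, and $|D|\le4\e\capa_\e(D)$. If $\Sigma$ is a compact subset of a finite union of hyperplanes, and $X$ is any bounded set, then
\begin{gather}
\limsup_{\e\to0}\capa_\e(\Sigma_{\tau\e})\le(1+\tau)\hn(\Sigma),\label{cap1}\\
\capa_\e(X_\e)\le2\e^{-1}|X_{2\e}|.\label{cap2}
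\end{gather}
For \eqref{cap1} take $\varphi=\exp(-(\dist(\cdot,\Sigma)-\tau\e)^+/(2\e))$. Its energy is at most $\frac1{2\e}\int_0^\infty e^{-s}|\Sigma_{(\tau+s)\e}|\,ds$, and $|\Sigma_r|\le(2\hn(\Sigma)+o(1))r$ as $r\to0$. For \eqref{cap2} take $\varphi=\min\{1,(2-\dist(\cdot,X)/\e)^+\}$.

\begin{lemma}\label{lem:rec}
Let $z\in SBV^2(\R^d;\R^d)$ and $\delta=\delta_\e\to0$. Let $z_\e\in C^1(\R^d;\R^d)$, and let $D_\e$ be open, with $D_\e$ and the support of $z_\e$ contained in a fixed compact subset of $O$. Assume that $z_\e\to z$ in measure in $\Omega$ and that $\eta_\e\int_\Omega|e(z_\e)|^2dx\to0$. Assume also that $e(z_\e)-e(z)*\rho_\delta$ belongs to $K$ in $\Omega$ and vanishes in $\Omega\setminus D_\e$. If $\eta_\e\to0$, then
\[
\F''(u_0+z)\le\int_\Omega W(e(u_0+z))\,dx+\limsup_{\e\to0}\capa_\e(D_\e).
\]
\end{lemma}

\begin{proof}
We may assume that the upper limit is finite, so that $|D_\e|\to0$. Let $\varphi_\e$ be almost optimal for $\capa_\e(D_\e)$, and let $\zeta\in C_c^\infty(O;[0,1])$ equal $1$ on the given compact set. The pair $u_\e:=u_0+z_\e$, $v_\e:=1-\zeta\varphi_\e$ satisfies the boundary conditions. Since $\e|\nabla v_\e|^2\le(1+\e)\e|\nabla\varphi_\e|^2+C\varphi_\e^2$, we have $M_\e(v_\e;\Omega)\le\capa_\e(D_\e)+o(1)$.

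Let $h_\e:=e(u_0)+e(z)*\rho_\delta$, which converges to $e(u_0+z)$ in $L^2(\Omega)$. In $\Omega\setminus D_\e$ we have $e(u_\e)=h_\e$. In $\Omega\cap D_\e$ we have $v_\e=0$ and $\dist(e(u_\e),K)\le|h_\e|$. By \eqref{cone} the elastic energy is at most
\[
\int_\Omega W(h_\e)\,dx+C\int_{\Omega\cap D_\e}|h_\e|^2dx+C\eta_\e\int_\Omega|e(u_\e)|^2dx,
\]
and the last two terms tend to zero.
\end{proof}

\section{The logarithmic cost of draining a crack}\label{sec:log}

Let $Q:=(-1,1)^d$ and $Q':=(-1,1)^{d-1}$. We identify $\R^{d-1}$ with $\{x_d=0\}$ and use $|\cdot|$ also for its Lebesgue measure. We need the quantitative form of the embedding of $GSBD^2$ into $(GBV)^d$, which holds in every dimension \cite[Theorem~2.9 and its proof]{Fri}. It states that for $z\in GSBD^2(Q)$ and $M>0$ the truncations $z_i^M:=(-M)\vee(z_i\wedge M)$ satisfy
\begin{equation}\label{friedrich}
|Dz_i^M|(Q)\le CM\big(1+\hn(J_z)\big)+C\|e(z)\|_{L^2(Q)} .
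\end{equation}
In this appendix all constants depend only on $d$.

\begin{prop}\label{prop:log}
Let $u_\e\in H^1(Q;\R^d)$ and $v_\e\in H^1(Q;[0,1])$. Assume that $u_\e\to-e_d\chi_{\{x_d>0\}}$ in measure and that
\[
\int_Q\Big(v_\e^2|e(u_\e)|^2+(\dv u_\e)^-\Big)dx\to0,\qquad \limsup_{\e\to0}M_\e(v_\e;Q)\le|Q'| .
\]
Then $\int_Q|e(u_\e)|\,dx\ge c\,|\log\e|^{\frac{d-1}{d-2}}$ for all small $\e$.
\end{prop}

\begin{proof}
By density we may assume that $u_\e$ and $v_\e$ are smooth on $\ol Q$. We drop the index $\e$, and all limits are taken as $\e\to0$.

\smallskip
\emph{Step 1: most lines cross the damaged set once.} By Young's inequality and the coarea formula, $\int_0^1(1-s)\hn(Q\cap\{v=s\})\,ds\le M_\e(v;Q)$. Let $\gamma\to0$ slowly enough. We can choose a regular value $s\in(\gamma,1-\gamma)$ such that $E:=Q\cap\{v<s\}$ and $\Sigma:=Q\cap\{v=s\}$ satisfy
\begin{equation}\label{E}
\hn(\Sigma)\le2|Q'|+o(1),\qquad |E|\le\e^{3/4},\qquad\int_{Q\setminus E}|e(u)|^2dx\to0 .
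\end{equation}
Let $n$ be the unit normal to $\Sigma$, and let $V:=\{e_d,\,e_d+e_1,\dots,e_d+e_{d-1}\}$. For $\xi\in V$ let $\pi_\xi$ be the projection onto $\R^{d-1}$ along $\xi$. Set $u^\xi_y(t):=\xi\cdot u(y+t\xi)$, and let $N_\xi(y)$ be the number of points of $\Sigma$ on the line $y+\R\xi$.

On the part of this line that lies in $Q$, consider three quantities: the integral of $|u^\xi_y+\chi_{\{t>0\}}|\wedge1$, the time spent in $E$, and the integral outside $E$ of $|(u^\xi_y)'|=|e(u)\xi\cdot\xi|$. Their integrals in $y$ tend to zero. Let $\kappa\to0$ slowly enough. Then all three are at most $\kappa^3$ for $y$ in a subset $\tilde A_\xi$ of $(-1+\kappa,1-\kappa)^{d-1}$ with $|Q'\setminus\tilde A_\xi|\to0$.

For $y\in\tilde A_\xi$ there are times $-\kappa<t_-<0<t_+<\kappa$ outside $E$ with $|u^\xi_y(t_-)|\le\kappa$ and $|u^\xi_y(t_+)+1|\le\kappa$. The line must enter $E$ between them, so that $N_\xi(y)\ge2$. By the area formula,
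\[
\int_\Sigma|n\cdot\xi|\,d\hn=\int_{\R^{d-1}}N_\xi\,dy\ge2|Q'|-o(1).
\]
Taking $\xi=e_d$ and comparing with \eqref{E}, we get $\int_\Sigma(1-|n_d|)\,d\hn\to0$. Consequently
\begin{equation}\label{flat}
\int_\Sigma|n_i|\,d\hn\to0\quad(i<d),\qquad\int_\Sigma\big||n\cdot\xi|-1\big|\,d\hn\to0\quad(\xi\in V),
\end{equation}
and $\int N_\xi\,dy\to2|Q'|$ for every $\xi\in V$.

Let $A_\xi$ be the set of $y\in\tilde A_\xi$ whose line meets $\Sigma$ at exactly two points, transversally. The above estimates and Sard's theorem give
\begin{equation}\label{good}
|Q'\setminus A_\xi|+\int_{\R^{d-1}\setminus A_\xi}N_\xi\,dy\to0 .
\end{equation}
For $y\in A_\xi$ the line meets $E$ in a single interval of times, contained in $(-\kappa,\kappa)$, and
\begin{equation}\label{values}
|u^\xi_y|\le2\kappa\ \text{ before this interval},\qquad|u^\xi_y+1|\le2\kappa\ \text{ after it}.
\end{equation}
By \eqref{flat}, \eqref{good} and the area formula, uniformly over Borel sets $X$,
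\begin{equation}\label{shadow}
\hn(\Sigma\cap X)\le2|\pi_\xi(X)|+o(1).
\end{equation}

\smallskip
\emph{Step 2: the remainder drains the crack.} Let $w$ be obtained from $u\chi_{Q\setminus E}$ by truncating each component at level $4$, and let $\Phi:=u-w$. For $i<d$, \eqref{E} and \eqref{flat} give
\[
|D_iw_i|(Q)\le\int_{Q\setminus E}|e(u)|\,dx+4\int_\Sigma|n_i|\,d\hn\to0 .
\]
For $y\in A_{e_d}$ let $p(y)$ be the upper point of $\Sigma$ on the vertical line through $y$. Let $\mu$ be the image under $p$ of the Lebesgue measure on $A_{e_d}$. Slicing vertically and using \eqref{E}, \eqref{good} and \eqref{values}, we find $|D_dw_d+\mu|(Q)\to0$. Since $(\dv u)^-\to0$ in $L^1$, there is a measure $\vartheta\ge0$ such that
\begin{equation}\label{drain}
\dv\Phi\ge\mu-\vartheta,\qquad\vartheta(Q)\to0 .
\end{equation}
Note that $\mu\le\hn\mres\Sigma$, and that $\mu$ gives mass at most $\ell^{d-1}$ to any coordinate cube of side $\ell$. Also $\mu(\frac18Q)\to4^{1-d}$.

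\smallskip
\emph{Step 3: covering the remainder.} By \eqref{friedrich} and \eqref{E}, $|Dw|(Q)\le C$. By the coarea formula there are levels $t_i\in(3,4)$ such that
\[
\omega:=E\cup\bigcup_{i=1}^d\{|w_i|>t_i\}
\]
has perimeter at most $C$ in $Q$. We have $|\omega|\to0$, and outside $\omega$ we have $\Phi=0$ and $|u|\le C$.

Let $(R_j)_j$, with sides $r_j$, be the maximal closed dyadic subcubes of $\frac14\ol Q$ in which $\omega$ has density larger than $2^{-d-1}$. They have disjoint interiors and cover almost all of $\omega\cap\frac14Q$. For small $\e$ they are proper subcubes, so $\omega$ has density at most $1/2$ in each of them.

The Korn--Poincar\'e inequality in $L^1$ gives an infinitesimal rigid motion $a_j$ with $\int_{R_j}|u-a_j|\,dx\le Cr_j\int_{R_j}|e(u)|\,dx$. As $a_j$ is affine, $\int_{R_j}|a_j|\,dx\le C\int_{R_j\setminus\omega}|a_j|\,dx$. Hence $\int_{R_j}|\Phi|\,dx\le Cr_j\int_{R_j}|e(u)|\,dx+Cr_j^d$. Together with the relative isoperimetric inequality in $R_j$, this yields
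\begin{equation}\label{sums}
\sum_jr_j^{d-1}\le C,\qquad\sum_j\frac1{r_j}\int_{R_j}|\Phi|\,dx\le CT,\qquad\text{where }T:=1+\int_Q|e(u)|\,dx .
\end{equation}

Let $X$ be the union of the concentric triples $3R_j$ of the cubes with $r_j\ge\sqrt\e$. We claim that
\begin{equation}\label{large}
\mu(X)\to0 .
\end{equation}
If $x\in Q\setminus E$ and $\pi_\xi(x)\in A_\xi$ for all $\xi\in V$, then \eqref{values} gives $|u_i(x)|<3$ for all $i$, so that $x\notin\omega$. Thus $\omega\cap\frac14Q$ is covered by $E$ and by the $d$ sets $\pi_\xi^{-1}(Q'\setminus A_\xi)$. In each $R_j$, one of these $d+1$ sets has density at least $c$.

The cubes with $r_j\ge\sqrt\e$ in which this set is $E$ satisfy $\sum r_j^{d-1}\le C|E|/\sqrt\e\to0$. Their triples therefore have vanishing total $\mu$-measure. If the set is $\pi_\xi^{-1}(Q'\setminus A_\xi)$, then the maximal function of $\chi_{Q'\setminus A_\xi}$ is at least $c$ on $\pi_\xi(3R_j)$. By the maximal theorem, the union of these projections has measure at most $C|Q'\setminus A_\xi|\to0$. Now \eqref{large} follows from \eqref{shadow}.

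\smallskip
\emph{Step 4: one scale.} Fix $\lambda\in(0,1]$ and $\ell\in[\sqrt\e,1/8)$. For $a\in[0,\ell)^d$ consider the cells of the grid $a+\ell\Z^d$ that meet $\frac18Q$. They are contained in $\frac14Q$. Call a cell \emph{bad} if its boundary meets some $R_j$ with $r_j>\lambda\ell$, and \emph{good} otherwise.

If the boundary of a cell meets a cube with $r_j\ge\ell$, the cell lies in $X$. A cube with $\lambda\ell<r_j<\ell$ meets the faces of the grid for a fraction at most $d\,r_j/\ell$ of the translations $a$. When it does, it makes at most $2^d$ cells bad, each of $\mu$-measure at most $\ell^{d-1}$.

Let $H$ be the union of the cubes with $r_j\le\lambda\ell$. For almost every $a$, \eqref{drain} and the divergence theorem show that every good cell $I$ satisfies
\[
\mu(I)\le\vartheta(I)+\int_{\partial I\cap H}|\Phi|\,d\hn .
\]
Summing over the cells and averaging in $a$, we obtain
\[
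\mu(\tfrac18Q)\le\vartheta(Q)+\mu(X)+C\sum_{r_j>\lambda\ell}r_j\,\ell^{d-2}+\frac C\ell\sum_{r_j\le\lambda\ell}\int_{R_j}|\Phi|\,dx .
\]
By \eqref{drain} and \eqref{large}, the last two terms add up to at least $c>0$ for small $\e$, uniformly in $\ell$ and $\lambda$.

\smallskip
\emph{Step 5: all scales.} We sum this inequality over the powers of two $\ell\in[\sqrt\e,1/8)$, of which there are at least $c|\log\e|$. For each $j$ the sums in $\ell$ are geometric, because $d\ge3$:
\[
\sum_{\ell<r_j/\lambda}\ell^{d-2}\le2\Big(\frac{r_j}\lambda\Big)^{d-2},\qquad\sum_{\ell\ge r_j/\lambda}\frac1\ell\le\frac{2\lambda}{r_j}.
\]
By \eqref{sums} we get $|\log\e|\le C(\lambda^{2-d}+\lambda T)$. The choice $\lambda=T^{-1/(d-1)}$ gives $|\log\e|\le CT^{(d-2)/(d-1)}$, which proves the proposition.
\end{proof}

\end{document}
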